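\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ECC}{\mathsf{ECC}}
\newcommand{\iECC}{\mathsf{iECC}}
\newcommand{\Had}{\mathsf{Had}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Simple Binary Interactive Error Correcting Code\\ Resilient to $\frac35-\epsilon$ Adversarial Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary error correcting code for long messages cannot withstand the erasure of more than about half of its bits. Gupta, Kalai, and Zhang proved that an \emph{interactive error correcting code} ($\iECC$), in which the receiver also speaks, can withstand the erasure of a $\frac35-\epsilon$ fraction of all the bits exchanged. Their protocol sends $O_\epsilon(n^2)$ bits for an $n$-bit message and requires a long case analysis.

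We give a new proof of their theorem whose analysis takes about a page. The protocol repeats a single two-message exchange built from the Hadamard code, and the sender remembers nothing from one exchange to the next. It sends only $O_\epsilon(n)$ bits, which answers a question of Gupta and Zhang.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Alice holds an $n$-bit string $x$ and wants Bob to learn it. They share a binary channel on which an adversary may replace bits by an erasure symbol. If only Alice speaks, the best she can do is to send an error correcting code ($\ECC$) of $x$, and for large $n$ the adversary can make two inputs indistinguishable by erasing about half of the codeword.

Gupta, Kalai, and Zhang~\cite{GKZ22} discovered that it helps to give some of the rounds to Bob. In their model of \emph{interactive error correcting codes} ($\iECC$s), the bits of both parties can be erased, and the adversary's budget is a fraction of the whole communication. Their main theorem is that resilience $\frac35-\epsilon$ is achievable. In their protocol, Bob narrows $x$ down to two candidates and then steers a counter held by Alice toward a position where the candidates differ. Since Bob does not know which of his messages arrived, he must steer two possible Alices at once. Doing so takes two counters, three flags, three stages for Alice, three phases for Bob, and an analysis of the states that the two Alices can jointly reach. This suggests the following question:

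\begin{center}
\emph{Can resilience $\frac35$ be reached without keeping Alice and Bob synchronized?}
\end{center}

We show that it can. In our protocol, Alice responds only to Bob's most recent message, and Bob can safely interpret her response without knowing how much of that message she received.

\subsection{Our Results}

We prove the main theorem of~\cite{GKZ22}, with linear communication in place of quadratic.

\begin{theorem}\label{thm:intro}
For every $\epsilon>0$, there is a deterministic $\iECC$ over the binary erasure channel that is resilient to a $\frac35-\epsilon$ fraction of erasures. On $n$-bit inputs it communicates $O_\epsilon(n)$ bits, and both parties run in time $\poly_\epsilon(n)$.
\end{theorem}

The only outside ingredient is a standard non-interactive erasure code over a large constant alphabet (Theorem~\ref{thm:ECC}). We include the short proof that such codes exist, so the literature is needed only to make the code explicit.

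\subsection{Related Work}

\subsubsection{Interactive Error Correcting Codes}

The closest work is~\cite{GKZ22}, which contains the only earlier proof of resilience $\frac35-\epsilon$ that we know of. It also gives a simpler protocol with resilience $\frac6{11}-\epsilon$ and shows that resilience $\frac23$ is impossible. Gupta and Zhang~\cite{GZ22,GZ23} achieved $\frac6{11}-\epsilon$ with linear communication. They remarked in~\cite{GZ22} that their ideas, combined with the protocol of~\cite{GKZ22}, would give $\frac35-\epsilon$ with communication $O(n\log n)$, and they left open whether linear communication suffices. Theorem~\ref{thm:intro} shows that it does.

We borrow from both works. From~\cite{GKZ22} we take the division into chunks that each either make progress or are expensive for the adversary, the $4:1$ speaking ratio, and the idea that Alice sends either a constant string or a codeword far from both constant strings. The idea of transmitting short pieces of an outer codeword in place of the whole input appears in~\cite{GZ22}; we use it in the form of ordinary concatenation~\cite{For66}. Deducing unseen bits of a Hadamard codeword by linearity is also standard (see, e.g.,~\cite{BLR93}). The new ingredient is the two-message exchange described in Section~\ref{sec:overview}.

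For bit flips, Efremenko, Kol, Saxena, and Zhang~\cite{EKSZ22} used interaction to beat the non-interactive threshold of $\frac14$. Their protocol shares with ours the general aim of using feedback to separate the particular inputs that Bob is confusing.

\subsubsection{Error Correcting Codes with Feedback}

Coding with feedback against an adversary goes back to Berlekamp~\cite{Ber64}. When the feedback is noiseless and is not counted in the communication, any erasure fraction below $1$ can be tolerated, even with only $O(\log n)$ bits of feedback~\cite{GGZ23}. Such protocols rely on Bob knowing what Alice has heard, which he does not know in an $\iECC$.

\section{Technical Overview}\label{sec:overview}

\subsection{Learning One More Parity}

Suppose first that Alice's input is a nonzero vector $y\in\F_2^k$, where $k$ is a constant, and let $K=2^k$. Bob will learn $y$ by collecting parities $\ip{r}{y}$. While his parities do not determine $y$, there is a nonzero vector $d$ orthogonal to every $r$ he has collected. Call $r$ \emph{useful} if $\ip{r}{d}=1$ and \emph{useless} otherwise. Half of all vectors are useful, and the parity of any one of them is new to Bob. We want an exchange that gives Bob such a parity unless $\frac35$ of it is erased.

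\paragraph{A first attempt.}
Alice sends a $K\times K$ matrix whose row $r$ is the bit $\ip{r}{y}$ repeated $K$ times. To stop Bob, the adversary must erase every useful row completely. But she can leave the useless rows alone, so she pays for only half of the matrix.

\paragraph{Reusing the useless rows.}
Whenever Alice is \emph{certain} that a row is useless, she overwrites it with the whole Hadamard codeword of $y$. Bob does not know which rows were overwritten, and he does not need to. A useful row is never overwritten, so he can still trust it. An overwritten row is balanced, so if more than half of it arrives, he sees both a $0$ and a $1$, recognizes it, and decodes it. Every overwritten row therefore costs the adversary $K/2$ more erasures.

\paragraph{The feedback.}
Before Alice speaks, Bob tells her which rows are useless by sending $\ip{r}{d}$ for every $r$. The adversary might let through only the $1$'s, but this does not help her, because the sum of two useful vectors is useless. In general, $m$ bits of Bob's codeword reveal at least $m/2$ useless rows. On average, then, each bit that Alice learns costs the adversary at least $K/4$ erasures in the matrix. We have Bob repeat each bit $K/4$ times, so that hiding it costs the same amount. However the adversary divides her effort, she pays $K\cdot K/4$ in addition to the $K^2/2$ for the useful rows. The exchange has $K^2/4+K^2$ bits, and
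\[
    \frac{1/4+1/2}{1/4+1}=\frac35 .
\]

\subsection{From Short Inputs to Long Inputs}

Bob needs only $k$ successful exchanges. After about $k/\epsilon$ exchanges, he knows $y$ unless nearly $\frac35$ of the bits were erased. Moreover, he is never wrong: he either knows $y$ or knows that he does not. Alice can therefore encode a long input with a large-alphabet erasure code and send each symbol separately in this way. The adversary must then defeat almost every symbol.

\subsection{Discussion}

The constant $\frac35$ is the limit for the $4:1$ speaking ratio, since the adversary can erase all of Bob's bits and about half of Alice's~\cite{GKZ22}. We do not improve on this constant, and the gap between $\frac35$ and $\frac23$ remains.

\section{Preliminaries and Definitions}

\paragraph{Notation.}
For $u,v\in\F_2^k$, we write $\ip{u}{v}=\sum_i u_iv_i\in\F_2$ and $v^\perp=\{u\in\F_2^k:\ip{u}{v}=0\}$. If $v\ne0$, then $v^\perp$ is a subspace containing exactly half of $\F_2^k$. The span of the empty set is $\{0\}$.

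\subsection{Classical Error Correcting Codes}

The \emph{Hadamard codeword} of $v\in\F_2^k$ is $\Had(v)=(\ip{s}{v})_{s\in\F_2^k}$. We also use the following standard codes.

\begin{theorem}[\cite{AL96,GI05}]\label{thm:ECC}
For every $\delta\in(0,1)$, there are an integer $\ell=\ell(\delta)\ge1$ and an explicit family of codes $\ECC:\{0,1\}^n\to(\{0,1\}^\ell)^N$, with $N=O_\delta(n)$, such that $x$ can be recovered from $\ECC(x)$ whenever at least $\delta N$ of the $N$ symbols are unerased. Encoding and recovery take time $\poly_\delta(n)$.
\end{theorem}

Apart from explicitness, this is a union bound. Let $N=\lceil n/\delta\rceil$, $m=\lceil\delta N\rceil\ge n$, and $\ell=\lceil\log_2(6/\delta)\rceil$, and choose $\ECC$ to be a uniformly random $\F_2$-linear map. The probability that some nonzero input is encoded with $m$ or more zero symbols is less than
\[
    2^n\binom{N}{m}2^{-\ell m}\le 2^n\left(\frac e\delta\right)^m\left(\frac\delta6\right)^m\le 2^{n-m}\le1 .
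\]
So for some linear map, any $m$ symbols determine $x$, which can then be found by Gaussian elimination.

\subsection{Interactive Error Correcting Codes}

We work in the model of~\cite{GKZ22}.

\begin{definition}[Interactive Error Correcting Code]
An $\iECC$ is a family $\pi=\{\pi_n\}$ of two-party protocols. In $\pi_n$, Alice receives an input $x\in\{0,1\}^n$, one bit is sent in each round, and Bob finally outputs a string $\hat x\in\{0,1\}^n$. The number of rounds $|\pi_n|$ and the speaker in each round are fixed in advance. An adversary may replace any transmitted bit, in either direction, by the erasure symbol $\bot$.

The $\iECC$ is \emph{resilient to an $\alpha$ fraction of erasures} if, for all sufficiently large $n$ and all $x$, we have $\hat x=x$ in every execution with at most $\alpha|\pi_n|$ erasures.
\end{definition}

\section{Interactive Error Correcting Codes Resilient to $3/5$ Erasures}

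\subsection{Formal Protocol}

We may assume that $0<\epsilon<\frac35$.

\begin{tcolorbox}[breakable,enhanced,colback=black!4]
\begin{center}
\textbf{\underline{Protocol 1: An $\iECC$ Resilient to $\frac35-\epsilon$ Erasures}}
\end{center}

Let $\delta=\epsilon/2$, and take $\ECC$, $\ell$, and $N$ from Theorem~\ref{thm:ECC}. Set
\[
    k=\ell+1,\qquad K=2^k,\qquad T=\lceil k/\delta\rceil .
\]
The protocol has $N$ \emph{blocks}, each made of $T$ \emph{chunks}. In block $j$, Alice transmits the nonzero vector $y=(\ECC(x)_j,1)\in\F_2^k$. Bob keeps the set $R\subseteq\F_2^k$ of vectors $v$ for which he has recorded a value of $\ip{v}{y}$ during the block; it starts out empty. Every chunk consists of three steps.

\begin{enumerate}
\item \textbf{Bob sends $K^2/4$ bits.} He picks the first nonzero $d\in\F_2^k$ with $R\subseteq d^\perp$. (If $R$ spans $\F_2^k$, he picks any fixed nonzero $d$.) For each $r\in\F_2^k$, he sends $K/4$ copies of $\ip{r}{d}$.

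\item \textbf{Alice sends $K^2$ bits.} Let $S$ be the set of $r$ for which at least one copy of $\ip{r}{d}$ arrived. By linearity, Alice knows $\ip{r}{d}$ for all $r\in\Span(S)$, so she can compute
\[
    Z=\Span(S)\cap d^\perp .
\]
She sends the matrix $M$, indexed by $r,s\in\F_2^k$, with entries
\[
    M[r,s]=\begin{cases}\ip{s}{y}&\text{if } r\in Z,\\ \ip{r}{y}&\text{if } r\notin Z.\end{cases}
\]

\item \textbf{Bob records parities.} For each entry $M[r,s]$ that arrives:
\begin{enumerate}
\item[(a)] if $r\notin d^\perp$, he records it as the value of $\ip{r}{y}$;
\item[(b)] if both a $0$ and a $1$ arrived in row $r$, he records it as the value of $\ip{s}{y}$.
\end{enumerate}
\end{enumerate}

The block \emph{succeeds} if $R$ spans $\F_2^k$ at its end. In that case Bob solves for $y$ and obtains $\ECC(x)_j$. If at least $\delta N$ blocks succeed, he recovers $x$ from these symbols and outputs it. Otherwise he outputs $0^n$.
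\end{tcolorbox}

\subsection{Analysis}

\subsubsection{Correctness and Progress Lemmas}

\begin{lemma}\label{lem:correct}
Regardless of the erasures, every value that Bob records is correct.
\end{lemma}

\begin{proof}
In case (a), $r\notin Z$ because $Z\subseteq d^\perp$, so $M[r,s]=\ip{r}{y}$. In case (b), row $r$ is not constant, so $r\in Z$ and $M[r,s]=\ip{s}{y}$.
\end{proof}

Say that a chunk \emph{makes progress} if, in that chunk, Bob records $\ip{v}{y}$ for some $v\notin d^\perp$.

\begin{lemma}\label{lem:progress}
If a chunk does not make progress, then at least $\frac35$ of its bits are erased.
\end{lemma}

\begin{proof}
We count the erasures in three disjoint parts of the chunk.
\begin{itemize}
\item \emph{Bob's message.} For each of the $K-|S|$ vectors $r\notin S$, all $K/4$ copies of $\ip{r}{d}$ are erased.

\item \emph{The rows $r\notin d^\perp$.} There are $K/2$ such rows. All $K$ entries of each are erased, since otherwise rule (a) makes progress.

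\item \emph{The rows $r\in Z$.} Each such row equals $\Had(y)$, and at least $K/2$ of its entries are erased. Indeed, suppose that more than $K/2$ arrive. Since $y\ne0$, the row has exactly $K/2$ zeros and $K/2$ ones, so Bob sees both values and applies rule (b). Since $|d^\perp|=K/2$, one of the entries he records lies in a column $s\notin d^\perp$, so the chunk makes progress.
\end{itemize}
The set $Z$ is the kernel of a linear map $\Span(S)\to\F_2$, so $|Z|\ge\frac12|\Span(S)|\ge\frac12|S|$. The number of erasures is therefore at least
\[
    (K-|S|)\cdot\frac K4+\frac K2\cdot K+\frac{|S|}2\cdot\frac K2=\frac34K^2 ,
\]
which is $\frac35$ of the $\frac54K^2$ bits in the chunk.
\end{proof}

\subsubsection{Main Theorem: $3/5$ Erasure Resilience}

The following statement implies Theorem~\ref{thm:intro}.

\begin{theorem}
Protocol 1 is resilient to a $\frac35-\epsilon$ fraction of erasures. It communicates $O_\epsilon(n)$ bits, and both parties run in time $\poly_\epsilon(n)$.
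\end{theorem}

\begin{proof}
The parameters $k$, $K$, and $T$ depend only on $\epsilon$. Hence the protocol has $N\cdot T\cdot\frac54K^2=O_\epsilon(n)$ rounds, in a fixed speaking order, and the only computation beyond $O_\epsilon(1)$ steps per chunk is one encoding and one decoding of $\ECC$.

Consider a block that does not succeed. Throughout this block $R$ fails to span $\F_2^k$, so every chunk begins with $\Span(R)\subseteq d^\perp$, and every chunk that makes progress increases $\dim\Span(R)$. Thus fewer than $k\le\delta T$ of its chunks make progress. By Lemma~\ref{lem:progress}, at least a $\frac35(1-\delta)$ fraction of the block is erased.

Now suppose that Bob's output is not $x$. By Lemma~\ref{lem:correct}, every successful block gives him the correct symbol of $\ECC(x)$, so by Theorem~\ref{thm:ECC} fewer than $\delta N$ blocks succeed. More than $(1-\delta)N$ blocks therefore fail, and the fraction of the communication that is erased exceeds
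\[
    \frac35(1-\delta)^2>\frac35-\frac65\delta>\frac35-\epsilon. \qedhere
\]
\end{proof}

\end{document}
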